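# Classification of nodeless interfaces between Bose-Einstein and Tonks-Girardeau gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary states of a one-dimensional mixture of a Bose-Einstein condensate (BEC) and a Tonks-Girardeau (TG) gas, described by a Gross-Pitaevskii equation coupled to a quintic nonlinear Schrödinger equation. All bounded nodeless states are classified, without approximations and for any mass ratio. They are domain walls (DWs), bubble-drops (BDs) or periodic chains, and they are in one-to-one correspondence with the wells of an explicit function of one variable. The classification holds for arbitrary repulsive equations of state. A DW between the pure gases exists if and only if $gb\le 3/4$, where $g$ is the scaled BEC self-repulsion and $b$ is the TG density. At higher pressure it is replaced by a DW between the BEC and a mixed phase. Exact existence domains are found for both species of BDs. In particular, BEC drops in the TG background, previously reported to be absent, do exist, and stable ones are constructed. Dark-bright solitons (DBSs) with a bright TG component exist at all values of the parameters. Closed-form DW, BD and DBS solutions of the full system are also given.

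## I. Introduction

Two superfluids which repel each other strongly enough separate in space. The basic patterns produced by the separation are domain walls (DWs) and drops of one component held in a bubble of the other (BDs) [1,2]. In the mean-field theory they solve a system of two second-order equations, for which only one first integral is generally available. Most of the knowledge about them therefore comes from limit cases and numerical solutions, see, e.g., Ref. [3].

Rigorous results concern chiefly the DW. Alama, Bronsard, Contreras and Pelinovsky [4] proved its existence and stability for general potentials with two nondegenerate pure-phase minima. Uniqueness of the positive DW was proved for symmetric cubic Gross-Pitaevskii equations (GPEs) in Refs. [5,6]. Dark-bright solitons (DBSs) of cubic systems were obtained as constrained minimizers in Ref. [7]. Existence of pulses has also been studied in competing and monotone reaction-diffusion systems [8].

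Filatrella and Malomed [9] considered a Bose-Einstein condensate (BEC) mixed with a Tonks-Girardeau (TG) gas, the latter being modeled by the quintic nonlinear Schrödinger equation (NLSE) [10]. Comparing the demixed state with one uniform state, they obtained the immiscibility condition $gb<48/49$, where $g$ is the scaled BEC self-repulsion and $b$ is the TG density. From Thomas-Fermi approximations (TFAs) and simulations, they concluded that BDs occur only as TG drops in the BEC, and that DBSs disappear at large $g$.

The bulk thermodynamics of this model is that of a Bose-Fermi mixture, analyzed by Das [11]. In the present notation, he found that the pure phases coexist at $gb\le3/4$, and that otherwise the pure Bose phase coexists with a mixed one. That analysis has no gradient terms and does not address interface solutions. Recently, He, Zhang and Busch [12] studied the demixing numerically with exact TG orbitals, and found a shift of the transition from its mean-field position. Everything below pertains to the GPE-NLSE model.

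The objective of this work is to find *all* bounded nodeless stationary states. The model is introduced in Section II. In Section III we prove that the TFA predicts their number and type exactly, for any masses and any repulsive equations of state. To our knowledge, this is new even for two cubic GPEs. DWs are addressed in Section IV, where the value $3/4$ of Ref. [11] is shown to be the exact existence boundary. BDs and DBSs are considered in Sections V and VI, where the two above-mentioned nonexistence conclusions of Ref. [9] are corrected. Section VII concludes the paper.

## II. The model

The wave functions obey

$$
i\partial_t\psi_j=-\frac{1}{2m_j}\partial_x^2\psi_j+\left[f_j(|\psi_j|^2)+|\psi_{3-j}|^2\right]\psi_j,\qquad j=1,2, \tag{1}
$$

with $m_1=1$ and $m_2=m>0$. The BEC-TG system of Ref. [9] corresponds to

$$
f_1(n)=gn\quad(g>0),\qquad f_2(n)=n^2 . \tag{2}
$$

In this section and the next, $f_j$ may be any strictly increasing, unbounded $C^1$ functions with $f_j(0)=0$. This includes BEC-BEC and TG-TG mixtures.

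Stationary states are $\psi_j=e^{-i\mu_jt}\phi_j(x)$, with $\mu_j>0$ and real $\phi_j$. In terms of the densities $n_j=\phi_j^2$,

$$
\phi_j''=2m_j\Omega_j\phi_j,\qquad \Omega_j\equiv\frac{\partial\Omega}{\partial n_j},\qquad 
\Omega=n_1n_2+\sum_j\int_0^{n_j}[f_j(n)-\mu_j]\,dn . \tag{3}
$$

The gradient energies $K_j=\phi_j'^2/(2m_j)$ satisfy

$$
K_j'=\Omega_jn_j',\qquad h\equiv K_1+K_2-\Omega=\text{const}. \tag{4}
$$

A *nodeless state* is a solution of Eq. (3) which is bounded on the whole line and has $\phi_1,\phi_2>0$.

Any bounded solution has bounded derivatives. It also obeys $f_j(n_j)\le\mu_j$, since otherwise $|\phi_j|$ would grow convexly in one direction. If a nonnegative component has a zero, it vanishes identically. The other component, if nonnegative, is then concave and bounded, hence constant. Thus, *a nonuniform bounded solution with $\phi_j\ge0$ is nodeless.*

The TFA for the first component amounts to minimizing $\Omega$ over $n_1\ge0$ at fixed $n_2=n$. The unique minimizer is $\ell(n)=f_1^{-1}[(\mu_1-n)_+]$, where $y_+=\max(y,0)$. Define

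$$
P(n)=-\Omega(\ell(n),n),\qquad k(n)=\mu_2-f_2(n). \tag{5}
$$

Then $P'=k-\ell$ and $\Omega_2=n_1-k(n_2)$, and $k$ is strictly decreasing.

A *well at level $h$* is an interval $[\alpha,\beta]$, with $0\le\alpha<\beta$, such that $P(\alpha)=P(\beta)=h$ and $P<h$ inside. An end $n$ of a well is *flat* if $n=0$ or $P'(n)=0$. At a flat end, the densities $(\ell(n),n)$ give a uniform solution of Eq. (3).

## III. Nodeless states

### A. The classification

**Theorem 1.** *Fix $m,\mu_1,\mu_2>0$ and $h$. Up to translations and reflection, nonuniform nodeless states with first integral $h$ are in one-to-one correspondence with the wells at level $h$. The state is*

- *a strictly monotone DW, if both ends of the well are flat;*
- *an even BD, strictly monotone on each side of its center, if one end is flat;*
- *a periodic chain, with one maximum and one minimum per period, if neither end is flat.*

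*The asymptotic densities are $(\ell(n),n)$, taken at the flat ends. In all cases $\phi_1'\phi_2'<0$, except at common extrema of the two components.*

Since $P$ does not contain $m$, the mass ratio affects the profiles but not their existence, number or type.

### B. Derivation

Step 1 adapts, to logarithms of the fields, a comparison idea known for fourth-order equations [13] and recently used for the Lane-Emden system [14]. Step 6 is the standard variational construction of connecting orbits [4,15], included for completeness.

**Step 1: comparison.** Let $\phi$ and $\tilde\phi$ be distinct nodeless states with the same $\mu_j$, and let $\rho_j=\ln(\tilde\phi_j/\phi_j)$. We claim that

$$
\text{at every point,}\quad \rho_1\rho_2<0\quad\text{or}\quad\rho_1'\rho_2'<0 . \tag{6}
$$

Suppose this fails at $x=0$. Interchanging the states and reflecting $x$ if necessary, we have $\rho_j(0),\rho_j'(0)\ge0$. The Wronskians $w_j=\phi_j\tilde\phi_j\rho_j'$ are bounded and satisfy

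$$
w_j'=2m_j\phi_j\tilde\phi_j\left[f_j(\tilde n_j)-f_j(n_j)+\tilde n_{3-j}-n_{3-j}\right].
$$

The bracket is a linear combination of $\rho_1$ and $\rho_2$ with nonnegative continuous coefficients, that of $\rho_{3-j}$ being positive. Hence $(w_1,\rho_1,w_2,\rho_2)$ solves a linear first-order system with nonnegative coefficients, in which each entry drives the next one cyclically. The initial data are nonnegative and not all zero. Picard iteration shows that all four entries are positive and increasing at $x>0$.

In particular, $\rho_j\ge\rho_0>0$ for $x\ge1$, so that

$$
w_j'\ge2m_jn_j\left[f_j(e^{2\rho_0}n_j)-f_j(n_j)\right].
$$

The right-hand side must be integrable, and $n_j$ is bounded and uniformly continuous. Therefore $n_1,n_2\to0$ as $x\to+\infty$. But then $\phi_1''\le-\mu_1\phi_1$ at large $x$, which forces $\phi_1$ to have zeros. This proves (6).

**Step 2: the shape of a state.** Apply (6) at $x_0$ to $\tilde\phi(x)=\phi(2x_0-x)$. Either $\phi_1'\phi_2'<0$ at $x_0$, or $\phi$ is even about $x_0$. In the latter case we call $x_0$ a turning point. A nonuniform state has $\phi''\ne0$ there, so turning points are isolated. With none, one, or more than one of them, the state is a DW, a BD, or periodic, respectively.

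In each case the state is generated, by reflections, from one arc $x_-<x<x_+$ on which $n_1'<0<n_2'$. Let $A=(A_1,A_2)$ and $B=(B_1,B_2)$ be the densities at $x_-$ and $x_+$. An end at finite $x$ is a turning point, and an end at infinite $x$ is a uniform solution.

Both $K_j$ vanish at the ends and are positive in between. By Eq. (4), $\Omega(A)=\Omega(B)=-h$, with $\Omega_1\le0\le\Omega_2$ at $A$ and $\Omega_2\le0\le\Omega_1$ at $B$. It follows that

$$
k(A_2)\le A_1\le\ell(A_2),\qquad \ell(B_2)\le B_1\le k(B_2). \tag{7}
$$

**Step 3: an identity.** For any two points $x,y$ of the arc, including its ends,

$$
\Omega(n_1(x),n_2(y))+h=K_1(x)+K_2(y)+\int_x^y[n_1(x)-n_1(z)]\,n_2'(z)\,dz . \tag{8}
$$

Indeed, this holds at $y=x$, and the $y$-derivatives of both sides agree by Eq. (4). The integral is positive for $x\ne y$. Consequently,

$$
\Omega>-h\quad\text{inside the rectangle}\quad \mathcal R=[B_1,A_1]\times[A_2,B_2]. \tag{9}
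$$

**Step 4: each state selects a well.** By the definition of $P$, we have $P(A_2),P(B_2)\ge h$. By (7), $\ell(n)$ takes a value in $(B_1,A_1)$ at some $n\in(A_2,B_2)$, and there $P(n)<h$ by (9). Hence $[A_2,B_2]$ contains a well $[\alpha,\beta]$ at level $h$.

If $P'(e)=0$ at some $e\in(A_2,B_2)$, then $\ell(e)=k(e)$, and (7) gives $B_1<\ell(e)<A_1$. Thus, by (9),

$$
(\ell(e),e)\ \text{lies inside }\mathcal R,\qquad P(e)<h . \tag{10}
$$

A second well at level $h$ would be separated from the first by a critical point with $P\ge h$. So the well is unique, and $P\ge h$ on the rest of $[A_2,B_2]$.

If $\alpha$ is flat, (10) forces $\alpha=A_2$. Then $\Omega(A)=-P(A_2)$ yields $A_1=\ell(A_2)$. Thus $A$ is a uniform solution, and $x_-=-\infty$. The same argument applies to $\beta$ and $B$.

Conversely, let $x_-=-\infty$. Then $A$ is a uniform solution with $A_1>0$. Hence $A_1=\ell(A_2)$, $P(A_2)=h$, and either $A_2=0$ or $P'(A_2)=0$. If $\alpha$ exceeded $A_2$, Rolle's theorem would contradict (10). So $\alpha=A_2$ is flat.

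Similarly, if $x_+=+\infty$, then $B_1=k(B_2)$ and $B_1\Omega_1(B)=0$. Together with (7), this gives $B_1=\ell(B_2)$, and $\beta=B_2$ is flat. The type of the state is therefore as stated in the theorem.

**Step 5: uniqueness.** Let two different states select the same well, and let $e$ be a minimum point of $P$ in it. By (10), $(\ell(e),e)$ lies inside both rectangles.

Suppose that $\alpha$ is not flat, and place the turning points $A$ and $\tilde A$ at the same $x$. There $\rho_j'=0$, so (6) gives, after relabeling, $\tilde A_1<A_1$ and $\tilde A_2>A_2$. Also $\tilde A_1>\ell(e)>B_1$ and $\tilde A_2<e<B_2$. Thus $\tilde A$ is inside $\mathcal R$, while $\Omega(\tilde A)=-h$, contrary to (9). The case of a non-flat $\beta$ is identical.

If both ends are flat, the two arcs have the same ends. Setting $x=x_-$ and $y=x_+$ in Eq. (8), we see that $\int(A_1-n_1)\,dn_2$ is the same for both. Hence the arcs meet in the $(n_1,n_2)$ plane at an interior point. Translate the states so that this occurs at the same $x$. Then $\rho_j=0$ there, and (6) gives $\rho_1'\rho_2'<0$. Since $\phi_1'<0<\phi_2'$ on both arcs, one state has both $K_1$ and $K_2$ larger than the other. This contradicts the equality of $h$.

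**Step 6: existence.** Given a well, set $W=(\Omega+h)_+$, regarded as a function of $(\phi_1,\phi_2)$. Its zero set is compact. It splits into nonempty parts $Z_-$, where $n_2\le\alpha$, and $Z_+$, where $n_2\ge\beta$. We minimize

$$
J=\int(K_1+K_2+W)\,dx\ \ge\ \text{const}\int\sqrt W\,|d\phi| \tag{11}
$$

over paths approaching $Z_\pm$ as $x\to\pm\infty$.

Fix $e\in(\alpha,\beta)$. By (11), paths with bounded $J$ are uniformly bounded. Passing between $n_2=e$ and a small neighborhood of $Z_\pm$ costs at least some $J_0>0$.

Take a minimizing sequence, replace $\phi_j$ by $|\phi_j|$, and translate it so that $n_2(0)=e$. A subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to a path $\phi$ with $J[\phi]\le\inf J$. As $J[\phi]$ is finite, $\phi$ approaches $Z_-$ or $Z_+$ at each infinity.

Suppose it approaches $Z_-$ at $+\infty$. Then late members of the sequence are arbitrarily close to $Z_-$ at some large $X$. Replacing their parts $x<X$ by short segments issuing from $Z_-$ would save almost $J_0$, which is impossible. The other end is treated likewise, so $\phi$ is a minimizer.

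Minimality under stretching of any finite interval gives $K_1+K_2=W$. On the maximal interval around $x=0$ where $W>0$, the path therefore solves Eq. (3) with first integral $h$. At a finite end of this interval $\phi'=0$, and we continue the solution by reflection. The result is bounded, nonnegative and nonuniform, hence nodeless. It attains $n_2=e$, where $P(e)<h$, so it selects the given well. Theorem 1 is proved.

## IV. Domain walls

### A. Analytical considerations

From now on the nonlinearities are those of Eq. (2), and $b\equiv\sqrt{\mu_2}$. Then

$$
P(n)=\frac{(\mu_1-n)_+^2}{2g}+\mu_2n-\frac{n^3}{3},\qquad P'(n)=\mu_2-n^2-\frac{(\mu_1-n)_+}{g}. \tag{12}
$$

The function $P'$ is strictly concave, with its maximum at $n=\min\{\mu_1,1/(2g)\}$. Wells exist precisely when $P'(0)<0<\max P'$, i.e., when

$$
\mu_-<\mu_2<\frac{\mu_1}{g},\qquad 
\mu_-=\begin{cases}\mu_1^2,&g\mu_1\le1/2,\\ \mu_1/g-1/(4g^2),&g\mu_1\ge1/2.\end{cases} \tag{13}
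$$

In this case $P'$ has two zeros, $e<r$, and there is one well for each $P(e)<h\le\min\{P(0),P(r)\}$. By Theorem 1, each $h$ below the upper limit yields one periodic chain, and the upper limit yields one nonperiodic state.

To identify the latter, write $P(n)-P(0)=n[\mu_2-M(n)]$, where

$$
M(n)=\frac{\mu_1}{g}-\frac{n}{2g}+\frac{n^2}{3}\quad(n\le\mu_1),\qquad M(n)=\frac{\mu_1^2}{2gn}+\frac{n^2}{3}\quad(n\ge\mu_1).
$$

This is a strictly convex $C^1$ function. Its minimum value is

$$
\mu_*=\begin{cases}\left[3\mu_1^2/(4g)\right]^{2/3},&g\mu_1\le3/4,\\ \mu_1/g-3/(16g^2),&g\mu_1\ge3/4,\end{cases} \tag{14}
$$

attained at $n=\sqrt{\mu_*}\ge\mu_1$ in the first case and at $n=3/(4g)$ in the second. The sign of $P(r)-P(0)$ is that of $\mu_2-\mu_*$. Therefore, the complete list of nonperiodic nodeless states is as follows.

| Chemical potential | The unique state |
|---|---|
| $\mu_*<\mu_2<\mu_1/g$ | TG drop in the pure BEC |
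| $\mu_2=\mu_*$ | DW between the pure BEC and the phase $(\ell(r),r)$ |
| $\mu_-<\mu_2<\mu_*$ | BEC-rich drop in the phase $(\ell(r),r)$ |

Thus there is exactly one nodeless DW for each $g$, $m$ and $\mu_1$. Its far side is the pure TG gas if

$$
\mu_1^2=\tfrac43gb^3,\qquad gb\le\tfrac34 . \tag{15}
$$

For $g\mu_1>3/4$, the far side is the mixed phase $n_1=\mu_1/g-3/(4g^2)$, $n_2=3/(4g)$. These are the coexisting phases of Ref. [11]. For $gb<3/4$, existence of the DW also follows from Ref. [4], whose hypotheses exclude the degenerate endpoint and the mixed phase.

**Condition (15) is necessary even if nodes are allowed.** For a DW between the pure gases, the first relation in (15) follows from the conservation of $h$. If $gb>3/4$, it gives $\mu_1>b$. Suppose that $\phi_1\not\equiv0$, while $\phi_1\to0$ and $\eta\equiv\phi_2-\sqrt b\to0$ as $x\to+\infty$. Define

$$
Q=K_1+(\mu_1-n_2)n_1-\tfrac g2n_1^2 .
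$$

Equation (4) yields

$$
Q+K_2=\tfrac13(n_2-b)^2(n_2+2b),\qquad Q'=-n_1n_2'.
$$

At large $x$, we have $Q\ge c_0(K_1+n_1)>0$ with a constant $c_0>0$. Hence $\eta\ne0$ and $n_1=O(\eta^2)$, so Eq. (3) gives $\eta''=[8mb^2+O(\eta)]\eta$. It follows that $|\eta|$ is convex and decreases monotonically. Then $|(\ln Q)'|\le|n_2'|/c_0$ is integrable, which contradicts $Q\to0$.

In particular, the profiles computed in Ref. [9] for $b=1$ and $0.75<g\le0.85$ cannot represent DWs between pure phases on the infinite line.

**Stability.** At $\mu_2=\mu_*$, the function $W=\Omega+h$ is nonnegative and vanishes only at the two phases. Then $J$, extended to complex fields, is the conserved excess energy. Step 6 and uniqueness show that the moduli of any minimizing sequence converge, after translations, locally uniformly to the DW.

Since $J$ converges too, the tails carry uniformly small energy, and (11) makes the convergence uniform on the line. Hence a solution with $J$ close to the minimum has moduli which stay uniformly close to a translate of the DW at all times. This is the energy argument of Refs. [4,16], and it covers all $g\mu_1>0$.

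### B. Exact solutions

For $g>8m/3$, introduce

$$
c=3-\frac{8m}{g},\qquad b_c=\frac{c}{6m(1+c)},\qquad \Lambda=\frac{4b_c}{3(1+c)},
$$

and adopt the ansatz

$$
\phi_1=\sqrt{\Lambda/g}\;s(x),\qquad n_2=b_c[1-s(x)],\qquad s'^2=S(s). \tag{16}
$$

We use $\phi_2''/\phi_2=d(\phi_2'^2)/dn_2$, along with $8mb_c^2=c\Lambda$ and $8m/g=3-c$. Equations (3) then become

$$
\frac{dS}{ds}=4s\left[\Lambda s^2+b_c(1-s)-\mu_1\right],\qquad 
-\frac{d}{ds}\frac{S}{1-s}=\Lambda(3s^2-2cs+c)-8m\mu_2 . \tag{17}
$$

Both hold identically for

$$
S=\Lambda s^2(1-s)(c-s),\qquad \mu_1=b_c-\frac{c\Lambda}{2},\qquad \mu_2=b_c^2 . \tag{18}
$$

At $c=1$, i.e., $g=4m$, this is an exact DW with $\mu_1=2/(9g)$ and $b=1/(3g)$:

$$
\phi_1=\frac{\sqrt2}{3g}\,\frac{1}{1+e^{\kappa x}},\qquad n_2=\frac{1}{3g}\,\frac{1}{1+e^{-\kappa x}},\qquad \kappa=\sqrt{\frac{2}{9g}} .
$$

No gradient term has been dropped here, in contrast with the TFA profile of Ref. [9].

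## V. Bubble-drop (BD) states

### A. Analytical considerations

According to the table, a nodeless TG drop in the BEC exists if and only if $\mu_*<\mu_2<\mu_1/g$. This interval is never empty.

A BEC drop in the pure TG gas corresponds to a well $[\alpha,b]$ with $\alpha>0$ and $\ell(b)=0$. This requires $\mu_1\le b$, $P(0)>P(b)$, and $P'>0$ just to the left of $b$. These conditions are also sufficient.

The last condition is automatic for $\mu_1<b$. For $\mu_1=b$ we have $P'=(b-n)(b+n-1/g)$ at $n\le b$, and it reduces to $gb>1/2$. Thus, *a nodeless BEC drop in the TG gas exists, for any $m$, if and only if*

$$
\sqrt{4gb^3/3}<\mu_1<b,\qquad\text{or}\qquad \mu_1=b\ \text{ and }\ \tfrac12<gb<\tfrac34 . \tag{19}
$$

It is unique, and it exists for some $\mu_1$ precisely when $gb<3/4$. We note that the $m\to\infty$ argument against such drops in Ref. [9] uses a reduced Hamiltonian in which the term $\frac23(\mu_2-\phi_1^2)^{3/2}$ enters with a minus sign, whereas it should enter with a plus.

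For $gb>1/2$, these drops have a minimum norm $N_1=\int n_1dx$. Indeed, $\phi_2''\le2m\sqrt b\,n_1$ gives $n_2'\le2mbN_1$ at $x>0$. Integrating $K_2'=\Omega_2n_2'$ over $x>0$, we find

$$
\tfrac13[b-n_2(0)]^2[n_2(0)+2b]=\int_0^\infty n_1n_2'\,dx\le mbN_1^2 .
$$

Since $n_2(0)<e<1/(2g)$, it follows that

$$
N_1>\sqrt{\frac{2}{3m}}\left(b-\frac1{2g}\right). \tag{20}
$$

### B. Stability

Let $d$ label the drop and $p$ the background, whose density is $\bar n$. The conserved quantities are $N=\int|\psi_d|^2dx$ and

$$
\mathcal E=\int\Big[\sum_j\frac{|\psi_j'|^2}{2m_j}+G(|\psi_p|^2)+F(|\psi_d|^2)+(|\psi_p|^2-\bar n)|\psi_d|^2\Big]dx .
$$

For the TG drop, $\bar n=\mu_1/g$, $G=\frac g2(n-\bar n)^2$ and $F=n^3/3$. For the BEC drop, $\bar n=b$, $G=\frac13(n-b)^2(n+2b)$ and $F=gn^2/2$. Global well-posedness for $H^1$ perturbations, with these conservation laws, is standard [4,17].

**Theorem 2.** *The minimum of $\mathcal E$ at fixed $N$ is attained by a nodeless BD in the following cases, for any $m$:*

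- *TG drops: all $g$, $\mu_1$ and $N>0$;*
- *BEC drops with $gb<1/2$: all $N>0$;*
- *BEC drops with $1/2\le gb<3/4$: all sufficiently large $N$.*

*The set of minimizers is orbitally stable: if the initial data are close to one of them in $H^1$, the moduli stay close to the set in $H^1$ at all times. For all but countably many of these $N$, the minimizing profile is unique up to translations.*

Let $I(N)$ be the infimum. We first check that $I(N)<0$. Take

$$
n_d=\lambda\sigma(\lambda x),\qquad n_p=\bar n-n_d/G''(\bar n),
$$

where $\sqrt\sigma$ is smooth and compactly supported and $\int\sigma\,dx=N$. As $\lambda\to0$,

$$
\mathcal E=\frac\lambda2\left[F''(0)-\frac{1}{G''(\bar n)}\right]\int\sigma^2dx+O(\lambda^2). \tag{21}
$$

The bracket equals $-1/g$ for the TG drop and $g-1/(2b)$ for the BEC drop. This settles the first two cases. In the third, take a long plateau with $n_1=b/g$ and $n_2=0$. Its energy per unit length is $2b^3/3-b^2/(2g)<0$.

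Next we apply the concentration-compactness method [16]. Passing to moduli does not increase $\mathcal E$, so we use $\eta=|\psi_p|-\sqrt{\bar n}$ and $v=|\psi_d|$. Since $G\ge\text{const}\cdot\eta^2$ and the interaction term is at least $-\bar nN$, a minimizing sequence $(\eta_i,v_i)$ is bounded in $H^1$. As $I(N)<0$, $\sup|\eta_i|$ stays away from zero. After translations, a subsequence has a weak limit $(\eta,v)$ with $\eta\ne0$ and norm $N'\le N$.

Stretching any configuration of norm $N'\le N$ by the factor $N/N'$ shows that

$$
\mathcal E\ge\frac{N'}{N}I(N)+\left(1-\frac{N'^2}{N^2}\right)T, \tag{22}
$$

where $T$ is its gradient energy. For $N'=0$ the inequality is obvious. The integrand of $\mathcal E$ is polynomial, so the Brezis-Lieb splitting [18] applies:

$$
\mathcal E[\eta_i,v_i]=\mathcal E[\eta,v]+\mathcal E[\eta_i-\eta,v_i-v]+o(1).
$$

The norm of the remainder tends to $N-N'$. Applying (22) to both terms gives

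$$
I(N)\ge I(N)+(1-N'^2/N^2)\,T[\eta,v].
$$

As $T[\eta,v]>0$, we get $N'=N$. Then $v_i\to v$ in $L^2$, and the interaction term converges. The other terms are nonnegative and lower semicontinuous, so the limit is a minimizer and each of them converges too. This yields convergence in $H^1$.

The minimizer solves Eq. (3) with a Lagrange multiplier $\mu_d$. Multiplying the equation by $\phi_d$ and integrating shows that $\mu_d>0$. By Theorem 1, the minimizer is the unique BD with this $\mu_d$.

If stability failed, there would be solutions with $\mathcal E\to I(N)$ and norms tending to $N$, whose moduli at some times stay away from the set of minimizers. After rescaling the norms, they would form a minimizing sequence, contradicting the convergence just proved.

Finally, multiplying $v$ by a constant gives

$$
I(N+\delta)\le I(N)+(\mu_d-\bar n)\delta+O(\delta^2).
$$

If two minimizers have different $\mu_d$, then $I(N)-qN$ has a strict local maximum at this $N$ for some rational $q$. A function has at most countably many strict local maxima. Theorem 2 is proved.

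By (19) and (20), the thresholds $3/4$ and $1/2$ cannot be increased. The second case of the theorem includes the part $b=1$, $0.2\le g<0.5$ of the region scanned in Ref. [9].

### C. Exact solutions

For $c\ne1$, Eq. (18) integrates to

$$
s=\frac{2c}{1+c+|1-c|\cosh(\sqrt{c\Lambda}\,x)} . \tag{23}
$$

For $8m/3<g<4m$, i.e., $0<c<1$, we have $\max s=c$. Equations (16) and (23) then give an exact BEC drop in the TG gas. For example, at $g=1/8$, $m=1/24$, $\mu_1=5/6$ and $\mu_2=1$,

$$
\phi_1=\frac{2\sqrt2}{2+\cosh(x/\sqrt3)},\qquad \phi_2^2=1-\frac{1}{2+\cosh(x/\sqrt3)} .
$$

Equations (17) have another solution. With $\tau=1-s$, it is

$$
S=\Lambda\tau^2\left[\tau^2-(3-c)\tau+\frac{5-3c}{2}\right],\qquad \mu_1=\Lambda,\qquad \mu_2=\frac{1+c}{2c}\,b_c^2 .
$$

For $4m<g<6m$, i.e., $1<c<5/3$, it yields an exact TG drop in the BEC:

$$
\tau=\frac{5-3c}{3-c+\sqrt{c^2-1}\,\cosh\left(\sqrt{(5-3c)\Lambda/2}\;x\right)} .
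$$

## VI. Dark-bright solitons (DBS)

### A. The analytical formulation

In a DBS the background component is odd, with a single node, and the bright one is even. We show that *a DBS with a bright TG component exists for all $g$, $m$, $\mu_1$ and $N$*. The same holds for a bright BEC component if $gb<1/2$. Hence, on the infinite line, the bright-TG species has no existence boundary in $g$, such as the one reported in Ref. [9].

Minimize $\mathcal E$ at fixed $N$ under the additional constraint $\psi_p(0)=0$, and call the infimum $I_0(N)$. Cutting $|\psi_p|$ off at $\sqrt{\bar n}$ does not increase the energy. Neither does the symmetric decreasing rearrangement of $-\eta$ and $v$, by the Pólya-Szegő and Hardy-Littlewood inequalities [19]. Both operations preserve the constraints.

A rearranged minimizing sequence is bounded in $H^1$ and obeys $|\eta_i|\le\text{const}\cdot|x|^{-1/2}$. The interaction term therefore converges along a weakly convergent subsequence. The limit has $\mathcal E\le I_0(N)$ and norm $N'\le N$.

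If $N'<N$, place far away the trial state (21) with norm $N-N'$. Its energy is negative, so the result would have $\mathcal E<I_0(N)$, which is impossible. Hence the limit is a minimizer.

Its bright component solves Eq. (3) everywhere, and $|\psi_p|$ does so at $x\ne0$. The function $\phi_p=\operatorname{sgn}(x)|\psi_p|$ is $C^1$ and solves Eq. (3) on the whole line. This is the required DBS.

### B. Exact solutions

For $g>4m$, i.e., $1<c<3$, solution (23) reaches $s(0)=1$, and $1-s$ has a double zero there. Thus

$$
\phi_1=\sqrt{\Lambda/g}\;s,\qquad \phi_2=\operatorname{sgn}(x)\sqrt{b_c(1-s)}
$$

is an exact DBS with a bright BEC component. Its background has $gb=4c/[3(3-c)(1+c)]$, which diverges as $c\to3$. Unlike nodeless BEC drops, these DBSs exist arbitrarily far beyond the threshold $gb=3/4$.

## VII. Conclusion

We have classified the bounded nodeless stationary states of repulsive binary mixtures in one dimension. For any masses and any repulsive equations of state, they correspond one-to-one to the wells of the function $P$. For the BEC-TG system, this gives exact existence conditions and uniqueness for the DWs, both species of BDs, and periodic chains.

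The DW between the pure gases exists precisely at $gb\le3/4$, and continues at higher pressure as a DW between the BEC and a mixed phase. All these nodeless DWs are stable. Stable drops of each gas exist in the other, and DBSs with a bright TG component exist at all parameters. Closed-form solutions of all three types have been found.

States with nodes or currents are not classified here. Stability has not been established for the chains, the DBSs, or drops which do not minimize the energy. The stability results refer to Eqs. (1), which only approximate the dynamics of a real TG gas. An extension of the analysis to exact TG orbitals [12] remains an open problem.
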